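\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb E\left[#1\right]}

\title{An elementary proof of the logarithmic improvement\\ for generalized Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors with which the edges of $K_n$ can be colored so that at least $q$ colors appear on each $p$-clique. In 1997, Erd\H{o}s and Gy\'arf\'as bounded $f(n,p,q)$ by a power of $n$. Bennett, Delcourt, Li and Postle gained a logarithmic factor over this bound whenever its exponent is not an integer, and extended the gain to arbitrary forbidden subgraphs, list coloring and uniform hypergraphs. Their proof rests on the forbidden submatching theorem of Delcourt and Postle.

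We give a short proof of their most general theorem from first principles. We shrink the lists at random and then color the edges in a single weighted greedy pass. The only probabilistic inequalities needed are Markov's inequality and the union bound.
\end{abstract}

\section{Introduction}

Generalized Ramsey numbers go back to a 1975 problem of Erd\H{o}s and Shelah~\cite{E75}. Call an edge-coloring of $K_n$ a \emph{$(p,q)$-coloring} if at least $q$ distinct colors appear inside each set of $p$ vertices, and write $f(n,p,q)$ for the least number of colors that such a coloring can use. The first general upper bound came in 1997 from the Lov\'asz Local Lemma.

\begin{thm}[Erd\H{o}s and Gy\'arf\'as~\cite{EG97}]\label{thm:EG}
If $p>2$ and $1\le q\le\binom p2$ are fixed, then
$$f(n,p,q)=O\left(n^{\frac{p-2}{\binom p2-q+1}}\right).$$
\end{thm}

In 2022, Bennett, Dudek and English~\cite{BDE22} analyzed a random coloring process and saved a power of $\log n$ for $q\le (p^2-26p+55)/4$. Shortly afterwards the same saving was obtained whenever the exponent in Theorem~\ref{thm:EG} is not an integer.

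\begin{thm}[Bennett, Delcourt, Li and Postle~\cite{BDLP}]\label{thm:clique}
If $p>2$ and $1\le q\le\binom p2$ are fixed and $\binom p2-q+1$ does not divide $p-2$, then
$$f(n,p,q)=O\left(\left(\frac{n^{p-2}}{\log n}\right)^{\frac1{\binom p2-q+1}}\right).$$
\end{thm}

The argument in~\cite{BDLP}, which is the only previous proof we know of, checks the degree and codegree hypotheses of the forbidden submatching theorem of Delcourt and Postle~\cite{DP22} (see also Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL22}). The logarithm comes entirely from that theorem, whose proof is a long application of the nibble method. Our proof is about as long as the checking of the hypotheses, and it assumes no earlier result. In particular, it uses no nibble, no Local Lemma and no quoted concentration inequality.

Several of its ingredients are known. The potential function and the minimal forbidden configurations are taken from~\cite{BDLP}, where the potential is traced back to~\cite{BDE22}. Passing to a random sample and deleting short cycles is the method of Duke, Lefmann and R\"odl~\cite{DLR95}, and random sparsification is also used in~\cite{DP22}. Color weights that evolve as martingales are due to Johansson~\cite{J96}, and Frieze and Mubayi~\cite{FM13} adapted them to hypergraphs. Martinsson~\cite{M25} updated such weights one vertex at a time in order to bound fractional chromatic numbers. His process was developed by Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ26} to color degenerate graphs of limited order, by Dhawan~\cite{D26} for fractional coloring of hypergraphs, and by Dhawan, Nguyen and Rathi~\cite{DNR26} for fractional DP-coloring. The processes in these last two papers are the closest to ours.

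We add two observations. First, the potential is supermodular, and so one deletion step removes all short cycles while costing each list only a bounded number of colors. Second, in the absence of short cycles the weighted process can be made to color \emph{every} edge in one pass, and two explicit products suffice to control it.

\subsection{Generalizations and Applications}

Let $F$ and $G$ be $k$-uniform hypergraphs. An edge-coloring of $G$ is an \emph{$(F,q)$-coloring} if no copy of $F$ in $G$ has fewer than $q$ colors. Let $r_\ell(G,F,q)$ be the least $T$ such that, however lists $L(e)$ of $T$ colors are assigned to the edges of $G$, some $(F,q)$-coloring gives each edge a color from its list. Theorem~\ref{thm:EG} was extended to arbitrary graphs $F$ by Axenovich, F\"uredi and Mubayi~\cite{AFM00}, and to lists and hypergraphs in~\cite{BDLP}. The main theorem of~\cite{BDLP} gains the logarithm in this generality, and it is the statement that we prove.

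\begin{thm}[Bennett, Delcourt, Li and Postle~\cite{BDLP}]\label{thm:main}
Fix $k\ge2$, a $k$-uniform hypergraph $F$ with $|V(F)|>k$, and an integer $1\le q\le|E(F)|$ such that $|E(F)|-q+1$ does not divide $|V(F)|-k$. Then every $k$-uniform hypergraph $G$ on $n$ vertices satisfies
$$r_\ell(G,F,q)=O\left(\left(\frac{n^{|V(F)|-k}}{\log n}\right)^{\frac1{|E(F)|-q+1}}\right).$$
\end{thm}

Theorem~\ref{thm:clique} is the case in which $G=K_n$, $F=K_p$ and all lists are equal. The lower bound for the Brown--Erd\H{o}s--S\'os problem in~\cite{BDLP} follows from Theorem~\ref{thm:main} by taking a largest color class, so it too now has an elementary proof.

\section{Proof of Theorem~\ref{thm:main}}

We first prove a lemma about transversals, for which we need two definitions. All logarithms are natural.

\begin{definition}[Conflict System]
Let $Y_1,\dots,Y_N$ be disjoint finite sets, called \emph{parts}. A \emph{conflict system} is a family $H$ of subsets of $Y_1\cup\dots\cup Y_N$, called \emph{conflicts}, each of which has at least two elements and at most one element in each part. An \emph{$H$-avoiding transversal} is a set that has exactly one element in each part and contains no conflict.
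\end{definition}

\begin{definition}[Girth]
The \emph{incidence graph} of $H$ is the bipartite graph that joins each conflict to the parts it meets. We say that $H$ has \emph{girth at least five} if this graph has no cycle of length at most $8$. In that case any two parts are joined by at most one path of length at most $4$, and in particular at most one conflict meets both.
\end{definition}

\begin{lem}\label{lem:greedy}
The following holds for every sufficiently large integer $K$. Let $H$ be a conflict system of girth at least five on $N\le\exp(K^{1/3})$ parts, each of size $K$. If every element $z$ satisfies
\begin{equation}\label{eq:degree}
\sum_{M\in H:\ z\in M}\left(\frac2K\right)^{|M|-1}\le\frac18\log K,
\end{equation}
then there is an $H$-avoiding transversal.
\end{lem}

For conflicts of bounded size, and apart from the constant $\frac18$, this statement is a special case of the theorem of Delcourt and Postle~\cite{DP22}. It belongs to the line of results on hypergraphs of girth five that began with~\cite{AKPSS82}; see~\cite{DMV26,YZ26} for recent coloring theorems of this kind, proved with the nibble. Here is a direct proof.

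\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Set $\kappa:=K^{-1/2}$ and $\lambda:=1/(4\kappa)$. Order the elements of a conflict $M$ by the indices of their parts. Let $z_M$ be the last element and $y_M$ the one before it, and let $i_M$ be the index of the part containing $y_M$.

Every element $x$ starts with weight $w_0(x):=2/K$, and steps $i=1,\dots,N$ are taken in order. The process \emph{halts} just before step $i$ if
$$W_i:=\sum_{x\in Y_i}w_{i-1}(x)<1\qquad\text{or}\qquad w_{i-1}(z)>\kappa\ \text{ for some } z\in Y_i\cup\dots\cup Y_N,$$
and we then put $w_t:=w_{i-1}$ for all $t\ge i$. Otherwise step $i$ is as follows.
\begin{itemize}
\item Choose one element of $Y_i$, taking $x$ with probability $\pi(x):=w_{i-1}(x)/W_i$. It receives weight $1$, and the rest of $Y_i$ receives weight $0$.
\item For each conflict $M$ with $i_M=i$ such that all elements of $M\setminus\{y_M,z_M\}$ have been chosen, put
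$$w_i(z_M):=\begin{cases}0&\text{if $y_M$ is chosen,}\\ w_{i-1}(z_M)/(1-\pi(y_M))&\text{otherwise.}\end{cases}$$
\item Keep all other weights as they are.
\end{itemize}
Say that step $i$ \emph{affects} $x$ if $x\in Y_i$ or if $x=z_M$ for some conflict $M$ with $i_M=i$. This notion involves no randomness, and step $i$ changes only the weights of elements that it affects. By the girth condition, step $i$ affects at most one element of each later part, and does so through a single conflict. In particular the update is well defined.

An element of weight $0$ keeps that weight and is never chosen. Hence, if the process does not halt, the chosen elements form an $H$-avoiding transversal. It remains to show that it halts with probability less than $1$.

Whenever step $i$ is carried out, we have $\pi(x)\le w_{i-1}(x)\le\kappa\le\frac12$ for all $x\in Y_i$. Consequently
\begin{equation}\label{eq:cap}
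w_t(x)\le2\kappa\qquad\text{whenever $x\in Y_j$ and $t<j$,}
\end{equation}
and all weights lie in $[0,1]$ at all times. Moreover,
\begin{equation}\label{eq:mart}
\Ex{w_i(x)\mid\text{steps }1,\dots,i-1}\le w_{i-1}(x),\qquad\text{with equality if }x\notin Y_i.
\end{equation}
We will use that $1-u\ge4^{-u}$ and $1+u\ge2^u$ for $0\le u\le\frac12$.

\begin{claim}\label{cl:low}
For each $j$, the probability that $\sum_{x\in Y_j}w_{j-1}(x)<1$ is at most $(3/5)^\lambda$.
\end{claim}
\begin{proof}
For $t<j$, let $\Phi_t:=\prod_{x\in Y_j}(1-\lambda w_t(x))$. By~\eqref{eq:cap} we have $\lambda w_t(x)\le\frac12$ in each factor. Each step before step $j$ affects at most one element of $Y_j$, so~\eqref{eq:mart} gives $\Ex{\Phi_{j-1}}=\Phi_0\le\exp(-2\lambda)$. On the event in question, $\Phi_{j-1}>4^{-\lambda}$. By Markov's inequality its probability is at most $4^\lambda\exp(-2\lambda)\le(3/5)^\lambda$.
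\end{proof}

\begin{claim}\label{cl:high}
For each $j$ and each $z\in Y_j$, the probability that $w_t(z)>\kappa$ for some $t<j$ is at most $(3/5)^\lambda$.
\end{claim}
\begin{proof}
Let $H_z$ be the set of conflicts $M$ with $z_M=z$, and define
$$\xi_t(M):=\prod_{x\in M\setminus\{z\}}w_{\min\{t,\,i_M-1\}}(x)\quad(M\in H_z),\qquad\quad\Psi_t:=\prod_{M\in H_z}\big(1+\lambda\xi_t(M)\big).$$

Fix $i$. Suppose that $M\in H_z$ and that step $i$ affects some $x\in M\setminus\{z\}$, and let $P$ be the part containing $x$. Either $P=Y_i$, or $x$ is the last element of a conflict $M'$ that meets $Y_i$. In the second case $M'\ne M$, since $M$ ends in $z$. So either $Y_j,M,P$ or $Y_j,M,P,M',Y_i$ is a path from $Y_j$ to $Y_i$ in the incidence graph. This path determines $(M,x)$, so by the girth condition there is at most one such pair $(M,x)$. Therefore, given the earlier steps, $\Psi_i$ is a nondecreasing affine function of a single weight $w_i(x)$ or is equal to $\Psi_{i-1}$. It follows from~\eqref{eq:mart} and~\eqref{eq:degree} that
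$$\Ex{\Psi_N}\le\Psi_0\le\exp\Big(\lambda\sum_{M\in H_z}(2/K)^{|M|-1}\Big)\le K^{\lambda/8}.$$

Let $\Xi:=\sum_{M\in H_z}\xi_N(M)$. By~\eqref{eq:cap} we have $\xi_N(M)\le w_{i_M-1}(y_M)\le2\kappa$, and hence $\Psi_N\ge2^{\lambda\Xi}$. If $M$ raises the weight of $z$ in step $i_M$, then all elements of $M\setminus\{y_M,z\}$ already have weight $1$. In that case $\xi_N(M)=w_{i_M-1}(y_M)\ge\pi(y_M)$, and the weight of $z$ grows by the factor $1/(1-\pi(y_M))\le4^{\xi_N(M)}$. Thus $w_t(z)\le(2/K)\,4^\Xi$ for all $t<j$.

On the event in question we therefore have $4^\Xi>\sqrt K/2$, and so $\Psi_N>(\sqrt K/2)^{\lambda/2}$. By Markov's inequality its probability is at most $(\sqrt2\,K^{-1/8})^\lambda\le(3/5)^\lambda$.
\end{proof}

By the two claims, the process halts with probability at most $N(K+1)(3/5)^{\sqrt K/4}$. This is less than $1$ because $N\le\exp(K^{1/3})$ and $K$ is large.
\end{proof}

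To deduce Theorem~\ref{thm:main}, we take the parts to be small random sublists. The potential $\rho$ below measures how rare a colored configuration is in these sublists. Configurations of large potential do not occur at all, which lets us delete every small configuration of positive potential at little cost. The surviving conflicts then have potential zero, and a short cycle of them would have positive potential. So they form a system of girth at least five, to which Lemma~\ref{lem:greedy} applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p:=|V(F)|$ and $r:=|E(F)|$, and set
$$a:=p-k,\qquad b:=r-q+1,\qquad h:=b(k+1),\qquad K:=\big\lceil n^{1/(8rh)}\big\rceil,\qquad T:=\left\lceil C\left(\frac{n^a}{\log n}\right)^{1/b}\right\rceil.$$
Here $C\ge1$ is a large constant, and $n$ is large in terms of $C$. Implicit constants depend only on $k,p,q$ and $r$. As $b$ does not divide $a$, we have $r\ge b\ge2$. Also $\sigma:=2K/T$ is at most $1$. Let each edge $e$ of $G$ have a list $L(e)$ of $T$ colors. Put $X_e:=\{(e,c):c\in L(e)\}$ and $X:=\bigcup_eX_e$, and call the elements of $X$ \emph{pairs}.

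For $S\subseteq X$, let $V(S)$ be the union of the edges appearing in $S$, and let $s(S)$ be $|S|$ minus the number of colors appearing in $S$. The \emph{potential} of a nonempty set $S$ is the integer
$$\rho(S):=a\cdot s(S)-b\cdot(|V(S)|-k).$$
This is $a$ times the potential used in~\cite{BDLP}. A single pair has potential $0$. We need two properties of $\rho$.

First, if $U,S,S'\subseteq X$ are nonempty, $U\cap S\subseteq S'\subseteq S$ and $V(S')\subseteq V(U)$, then
\begin{equation}\label{eq:glue}
\rho(U\cup S)\ge\rho(U)+\rho(S)-\rho(S').
\end{equation}
Indeed, every color of $U\cap S$ appears in both $U$ and $S$, so $s(U\cup S)\ge s(U)+s(S)-s(U\cap S)$. Adding a pair never decreases $s$, so $s(U\cap S)\le s(S')$. Finally, $|V(U\cup S)|\le|V(U)|+|V(S)|-|V(S')|$.

Second, fix $x\in X$ and integers $m\le4rh$, $v$ and $s$. There are $O(n^{v-k}T^{m-s-1})$ sets $S\ni x$ with $|S|=m$, $|V(S)|=v$ and $s(S)=s$. To see this, choose the $v-k$ vertices outside the edge of $x$. Then choose, in $O(1)$ ways, the edges of the $m$ pairs and their division into $m-s$ color classes. Lastly, give each class not containing $x$ a color from the list of one of its edges. These sets all have potential $\rho=as-b(v-k)$, and summing over them gives
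\begin{equation}\label{eq:count}
\sum_S\sigma^{m-1}=O\big(K^{m-1}n^{v-k}T^{-s}\big)=O\big(K^{m-1}C^{-s}(\log n)^{s/b}\,n^{-\rho/b}\big).
\end{equation}
Note that only $O(1)$ triples $(m,v,s)$ can occur.

Call $M\subseteq X$ a \emph{conflict} if it is inclusion-minimal among the sets satisfying the following conditions:
\begin{itemize}
\item $2\le|M|\le r$, the pairs of $M$ lie on distinct edges, and $|V(M)|\le p$;
\item $\rho(M)\ge0$.
\end{itemize}
By minimality, every proper subset of a conflict with at least two elements has negative potential. A copy of $F$ colored with fewer than $q$ colors gives a set $S$ of $r$ pairs with $s(S)\ge b$ and $|V(S)|\le p$. Then $\rho(S)\ge0$, so $S$ contains a conflict. It therefore suffices to choose one pair from each $X_e$ so that no conflict is chosen in full.

Call a conflict $M$ \emph{tight} if $\rho(M)=0$. In that case $a\cdot s(M)=b\cdot(|V(M)|-k)$ with $1\le|V(M)|-k\le a$, so $1\le s(M)\le b$. Moreover $s(M)\ne1$, since $b$ does not divide $a$. Hence
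\begin{equation}\label{eq:tight}
\text{every tight conflict $M$ has}\quad 2\le s(M)\le b\quad\text{and}\quad|M|\ge3.
\end{equation}
For $3\le m\le r$, let $t_m:=\lceil2^{-r-3}K^{m-1}\log K\rceil$.

\begin{claim}\label{cl:sample}
There is a set $R\subseteq X$, containing exactly $2K$ pairs from each $X_e$, with the following properties.
\begin{itemize}
\item[(i)] No nonempty $S\subseteq R$ has $|S|\le4rh$ and $\rho(S)\ge h$.
\item[(ii)] For no $x\in R$ and $3\le m\le r$ does $R$ contain $t_m$ tight conflicts of size $m$ that all contain $x$ and are otherwise pairwise disjoint.
\end{itemize}
\end{claim}
\begin{proof}
Choose a uniformly random subset of size $2K$ from each $X_e$, independently, and let $R$ be their union. Then $\Prob{S\subseteq R}\le\sigma^{|S|}$ for every $S\subseteq X$.

We have $|X|\sigma\le2Kn^k$ and $K^{4rh}=O(n^{1/2})$. So by~\eqref{eq:count}, the expected number of sets violating (i) is
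$$O\big(n^kK^{4rh}(\log n)^{4rh}\,n^{-h/b}\big)=O\big(n^{-1/2}(\log n)^{4rh}\big)=o(1).$$

For (ii), we use the standard bound on disjoint families from~\cite{ET90}. Fix $x\in X$ and $m$, write $t:=t_m$, and let $\mu$ be $\sigma^{m-1}$ times the number of tight conflicts of size $m$ containing $x$. By~\eqref{eq:count} and~\eqref{eq:tight}, we have $\mu=O(C^{-1}K^{m-1}\log n)$. Since $\log n\le8rh\log K$, we may choose the constant $C$ so that $\mu\le t/6$. Any given family of $t$ such conflicts that are disjoint outside $x$ lies in $R$ with probability at most $\sigma^{(m-1)t}$. Summing over these families, (ii) fails for $x$ and $m$ with probability at most $\mu^t/t!\le(3\mu/t)^t\le2^{-K}$. There are at most $rn^kT$ choices of $x$ and $m$, so (ii) fails with probability $o(1)$.
\end{proof}

\begin{claim}\label{cl:clean}
There are sets $Y_e\subseteq R\cap X_e$ of size $K$ such that every nonempty subset of $Y:=\bigcup_eY_e$ with at most $4r$ elements has potential at most $0$.
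\end{claim}
\begin{proof}
Call a nonempty set $S\subseteq R$ \emph{dense} if $|S|\le4r$, $\rho(S)\ge1$, and $S$ is inclusion-minimal with these properties. Delete from $R$ every pair that lies in a dense set. It is enough to show that at most $K$ pairs are deleted from each $X_e$.

Suppose that more than $K$ pairs are deleted from $X_e$. Since $K\ge4rh$, we can successively choose dense sets $S_1,\dots,S_h$ such that $S_i$ contains a pair $x_i\in X_e$ outside $U_{i-1}:=S_1\cup\dots\cup S_{i-1}$. For $i\ge2$, let $S':=U_{i-1}\cap S_i$ if this set is nonempty, and let $S':=\{x_i\}$ otherwise. In both cases $V(S')\subseteq V(U_{i-1})$, because $e\subseteq V(S_1)$. Also $\rho(S')\le0$, because $S'$ is a proper subset of $S_i$ or a single pair. So~\eqref{eq:glue} gives $\rho(U_i)\ge\rho(U_{i-1})+1$. Hence $\rho(U_h)\ge h$, contrary to Claim~\ref{cl:sample}(i).
\end{proof}

Let $H$ be the family of conflicts contained in $Y$. It is a conflict system with parts $Y_e$, and by Claim~\ref{cl:clean} all of its conflicts are tight.

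\begin{claim}\label{cl:girth}
$H$ has girth at least five.
\end{claim}
\begin{proof}
Suppose not, and let $M_1,\dots,M_g$ be the conflicts on a shortest cycle of the incidence graph, in cyclic order, where $2\le g\le4$. Write $U_i:=M_1\cup\dots\cup M_i$. For $i\ge2$, call a pair of $M_i$ \emph{old} if its edge appears in $U_{i-1}$. Then $M_i$ has at least one old pair, and $M_g$ has at least two.

For $2\le i<g$, apply~\eqref{eq:glue} to $U_{i-1}$ and $M_i$, taking $S'$ to be the set of old pairs of $M_i$. As $\rho(S')\le0$ by Claim~\ref{cl:clean}, we get $\rho(U_i)\ge\rho(U_{i-1})$. Thus $\rho(U_{g-1})\ge\rho(M_1)=0$.

Next we check that $M_g\not\subseteq U_{g-1}$. For $g=2$ this holds because conflicts are minimal. For $g\ge3$, note that by~\eqref{eq:tight} the conflict $M_g$ meets a part other than its two neighbors on the cycle. No other $M_i$ meets that part, since otherwise there would be a cycle of length at most $g+2<2g$.

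Now let $S'$ be $M_g\cap U_{g-1}$, enlarged to size two with old pairs of $M_g$ if it is smaller than that. Since $M_g\not\subseteq U_{g-1}$ and $|M_g|\ge3$, the set $S'$ is a proper subset of $M_g$, and so $\rho(S')<0$. By~\eqref{eq:glue} we get $\rho(U_g)>0$. As $|U_g|\le4r$, this contradicts Claim~\ref{cl:clean}.
\end{proof}

By Claim~\ref{cl:girth}, the conflicts of $H$ containing a given pair $z$ are otherwise pairwise disjoint. By Claim~\ref{cl:sample}(ii), fewer than $t_m$ of them have size $m$. Therefore
$$\sum_{M\in H:\ z\in M}\left(\frac2K\right)^{|M|-1}\le\sum_{m=3}^r2^{m-1}\cdot2^{-r-3}\log K\le\frac18\log K.$$
There are at most $n^k\le\exp(K^{1/3})$ parts, so Lemma~\ref{lem:greedy} gives an $H$-avoiding transversal. This transversal is an $(F,q)$-coloring of $G$ from the given lists, and hence $r_\ell(G,F,q)\le T$.
\end{proof}

\section{Concluding Remarks}

The divisibility hypothesis enters only through~\eqref{eq:tight}, where it excludes tight conflicts of size two. Three such conflicts could form a triangle of potential zero, which the deletion in Claim~\ref{cl:clean} would not remove. Both random stages of the proof succeed with probability $1-o(1)$, and only sets of bounded size are ever inspected. So the proof also finds the coloring in randomized polynomial time.

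Our argument does not give the full theorem of~\cite{DP22}, and it is short because it exploits two features of the problem. The first is that the lists are polynomially large in the number of edges, so that a union bound can replace the Local Lemma. For this reason we make no progress on the question in~\cite{BDLP} about hosts $G$ of small maximum degree. The second is that colors are chosen for different edges with no disjointness constraint, whereas a general matching problem has such constraints as well as conflicts. It would be useful to know whether the second feature is needed.

\begin{question}
Can sampling followed by a single weighted greedy pass give a comparably short proof of the theorems of~\cite{DP22,GJKKL22} for hypergraphs whose degrees are polynomial in their order?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKPSS82} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer and E.~Szemer\'edi. Extremal uncrowded hypergraphs. \emph{J. Combin. Theory Ser. A} 32 (1982), 321--335.

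\bibitem{AFM00} M.~Axenovich, Z.~F\"uredi and D.~Mubayi. On generalized Ramsey theory: the bipartite case. \emph{J. Combin. Theory Ser. B} 79 (2000), 66--86.

\bibitem{BDLP} P.~Bennett, M.~Delcourt, L.~Li and L.~Postle. On generalized Ramsey numbers in the non-integral regime. \emph{Electron. J. Combin.} 33(2) (2026), P2.18. arXiv:2212.10542.

\bibitem{BDE22} P.~Bennett, A.~Dudek and S.~English. A random coloring process gives improved bounds for the Erd\H{o}s--Gy\'arf\'as problem on generalized Ramsey numbers. Preprint, 2022.

\bibitem{BFSSZ26} D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov and S.~Zhang. Coloring small locally sparse degenerate graphs and related problems. arXiv:2601.15245, 2026.

\bibitem{DP22} M.~Delcourt and L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981, 2022.

\bibitem{D26} A.~Dhawan. Fractional coloring via entropy. arXiv:2603.17730, 2026.

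\bibitem{DMV26} A.~Dhawan, A.~Methuku and M.-Q.~Vo. List coloring uncrowded hypergraphs at the shattering threshold. arXiv:2606.18048, 2026.

\bibitem{DNR26} A.~Dhawan, H.~Nguyen and R.~A.~Rathi. Fractional DP-colorings of $d$-degenerate locally sparse graphs. arXiv:2609.10978, 2026.

\bibitem{DLR95} R.~A.~Duke, H.~Lefmann and V.~R\"odl. On uncrowded hypergraphs. \emph{Random Structures Algorithms} 6 (1995), 209--212.

\bibitem{E75} P.~Erd\H{o}s. Problems and results on finite and infinite graphs. In \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 183--192.

\bibitem{EG97} P.~Erd\H{o}s and A.~Gy\'arf\'as. A variant of the classical Ramsey problem. \emph{Combinatorica} 17 (1997), 459--467.

\bibitem{ET90} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990), 245--261.

\bibitem{FM13} A.~Frieze and D.~Mubayi. Coloring simple hypergraphs. \emph{J. Combin. Theory Ser. B} 103 (2013), 767--794.

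\bibitem{GJKKL22} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev. Conflict-free hypergraph matchings. arXiv:2205.05564, 2022.

\bibitem{J96} A.~Johansson. Asymptotic choice number for triangle free graphs. DIMACS technical report, 1996.

\bibitem{M25} A.~Martinsson. Triangle-free $d$-degenerate graphs have small fractional chromatic number. arXiv:2501.18238, 2025.

\bibitem{YZ26} J.~Yu and J.~Zhang. A polynomial criterion for DP-coloring of uncrowded hypergraphs. arXiv:2607.05256, 2026.

\end{thebibliography}

\end{document}
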